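# Second-order tracking of time-varying semidefinite programs through rank changes and degeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellon, Dressler, Kungurtsev, Mareček and Uschmajew track a time-varying semidefinite program (SDP) with error $O(h^2)$, solving one linear system per time step $h$. They assume nondegeneracy and strict complementarity, which force constant rank. We remove strict complementarity. A rank-adaptive method attains error $O(h^2)$ uniformly through rank changes, with explicit constants. Each step needs one eigendecomposition, one Cholesky factorization and one reduced subproblem, which is generically scalar. For somewhat smoother data we also remove nondegeneracy. Assuming only strict feasibility and independent constraints, a second method returns feasible pairs with duality gap $O(h^2)$, using on average $1+\varepsilon$ linear systems per time step.

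## 1. The problem and previous results

For $t\in[0,T]$ consider
$$\min\{\langle C_t,X\rangle:\ \mathcal A_tX=b_t,\ X\succeq0\},\qquad \max\{b_t^\top y:\ Z=C_t-\mathcal A_t^*y\succeq0\},$$
with $\mathcal A_t:\mathbb S^n\to\mathbb R^m$. The data are continuous in $t$ and scaled so that the operator norm of $\mathcal A_t$ is at most 1. They are revealed at the times $t_k=kh$, where $h=T/K$. Norms are Frobenius or Euclidean, except for the spectral norm $\|\cdot\|_2$.

Bellon et al. [1] assume the following for all $t$.

- **(A1)** Both problems are strictly feasible.
- **(A2)** $\mathcal A_t$ is surjective.
- **(A3)** There is a primal and dual nondegenerate solution $(X_t,y_t,Z_t)$.
- **(A4)** Strict complementarity holds: the *defect* $n-\operatorname{rank}X_t-\operatorname{rank}Z_t$ is zero.
- **(A5)** The data are $C^1$.

Given (A2), nondegeneracy means
$$\mathcal A_t^*(w)X_t=0\Rightarrow w=0,\qquad\quad \big(E\in\mathbb S^n,\ \mathcal A_tE=0,\ EZ_t=0\big)\Rightarrow E=0. \tag{1}$$
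It implies that the solution is unique [2].

The main theorem of [1] says that one Newton step per time step on the Burer–Monteiro factorization $X=YY^\top$ keeps the error below $\delta$, provided $\delta^2+h^2\lesssim\delta$. Thus error $O(h^2)$ is attainable. The constants depend on the smallest positive eigenvalue of $X_t$ and on an inverse-Jacobian bound obtained by compactness. Rank adaptivity and an explicit form of that bound are left open. To my knowledge this remains the best tracking theorem of its kind for SDP.

The closest other results are the following.

- Nondegeneracy is equivalent to strong regularity of the optimality system (Chan and Sun [3]), and strongly regular generalized equations can be tracked [4, 5]. Each step there solves a linearized generalized equation, which for a linear SDP is again a full-size SDP. The fourth-order method of [6] concerns polyhedral constraints.
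- For a fixed SDP, Feng, Ding and Li [7] and Bao, Ding, Feng and Li [8] prove local quadratic convergence without strict complementarity, under weak regularity conditions. Their neighborhoods depend on the limit point. Tracking needs uniformity as an eigenvalue passes through zero.
- For concavely parameterized problems, $O(\epsilon^{-1/2})$ solutions suffice to approximate the whole path to accuracy $\epsilon$ [9]. This counts complete solves, not Newton steps.

## 2. New results

Write $W=W_+-W_-$ for the decomposition of a symmetric matrix into its positive and negative parts. A point $u=(W,y)$ encodes the complementary pair $X=W_+$, $Z=W_-$. Define
$$G_t(u)=\big(C_t-\mathcal A_t^*y-W_-,\ \ \mathcal A_tW_+-b_t\big),\qquad \Sigma_t=G_t^{-1}(0).$$
So $\Sigma_t$ is the set of KKT points. The maps $W\mapsto W_\pm$ are nonexpansive, so a bound on the error in $u$ also bounds the errors in $X$, $y$ and $Z$.

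The first theorem uses two hypotheses, with constants $L,\rho>0$ and $\kappa\ge1$. Neither asks for unique solutions.

- **(H1)** $\Sigma_t\neq\emptyset$, and $\operatorname{dist}(u,\Sigma_t)\le L|t-t'|$ for all $u\in\Sigma_{t'}$.
- **(H2)** $\operatorname{dist}(u,\Sigma_t)\le\kappa\|G_t(u)\|$ whenever $\operatorname{dist}(u,\Sigma_t)\le\rho$.

**Theorem 1.** Assume (H1) and (H2), and fix any $\tau>0$. Suppose that $\delta>0$ and $s=\delta+Lh$ satisfy
$$6s\le\rho,\qquad 40\kappa s^2\le\tau\delta .$$
If $\operatorname{dist}(u_0,\Sigma_0)\le\delta$, then the iterates of Algorithm A (Section 4) satisfy
$$\operatorname{dist}(u_k,\Sigma_{t_k})\le 40\kappa s^2/\tau\le\delta\qquad(k\ge1).$$
In particular, if $\delta=Lh\le\min\{\rho/12,\ \tau/(160\kappa)\}$, the error is at most $160\,\kappa L^2h^2/\tau$.

Suppose also that every solution matrix $W$ has at most $d$ eigenvalues in $(-2\tau,2\tau)$ and at most $r$ positive eigenvalues. Then the primal iterates have rank at most $r+d$. Each step needs one $n\times n$ eigendecomposition, one $m\times m$ Cholesky factorization, and the minimization of a strongly convex quadratic over positive semidefinite matrices of order at most $d$. For $d\le1$ this minimization has a closed form.

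**Theorem 2.** Assume (A1), (A2) and Lipschitz data.

(a) Suppose (A3) holds. Let $\Lambda>0$ bound all $\|X_t\|_2$ and $\|Z_t\|_2$. There is $\nu\in(0,1]$ such that, for all $t$, $E\in\mathbb S^n$ and $w\in\mathbb R^m$,
$$\|\mathcal A_tE\|^2+\frac{\|Z_t^{1/2}E\|^2}{2\Lambda}\ge\nu\|E\|^2,\qquad \frac{\|X_t^{1/2}\mathcal A_t^*(w)\|^2}{2\Lambda}\ge\nu\|w\|^2. \tag{2}$$
For any such $\nu$, (H1) and (H2) hold with
$$\rho=\Lambda,\qquad \kappa=6/\nu,\qquad L=6\ell/\nu,$$
where $\ell$ is a common Lipschitz constant of the maps $t\mapsto G_t(u)$, $u\in\bigcup_{t'}\Sigma_{t'}$. For a suitable $\tau$ independent of $h$, one can take $d$ in Theorem 1 to be the largest defect along the path.

(b) Let $N=n(n+1)/2$. For almost every sufficiently small time-independent perturbation of $(\mathcal A,b,C)$, every solution at every time has defect at most 1. If neither $m+1$ nor $N-m+1$ is a triangular number, then for almost every such perturbation (A3) also holds at every time.

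So the $O(h^2)$ error bound of [1] for $(X,y)$ is attainable without (A4), without constant rank, and with Lipschitz data. Under the assumptions of [1] one can take $d=0$, and there is no subproblem.

Outside the exceptional dimensions in (b), almost every strictly feasible path is tracked with $d\le1$. In contrast, Section 5 exhibits an open set of paths on which the algorithm of [1] has error bounded away from zero.

The last theorem drops (A3) as well. Solutions may then be nonunique and may jump, so accuracy is measured by the duality gap.

**Theorem 3.** Assume (A1), (A2) and one of the following:

1. $\mathcal A_t$ is constant, and $(C_t,b_t)$ is the integral of a function of bounded variation (for example, $C^2$ or piecewise linear).
2. All data are real analytic on a neighborhood of $[0,T]$.

Then there is $\mathcal E>0$ such that the following holds for all $K$ and all $\mu\in(0,1]$. Algorithm B (Section 6) returns, at every $t_k$, a strictly feasible primal-dual pair with gap at most $n\mu$. After initialization at $t_0$, it solves at most
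$$K+2+25\,\mathcal E h/\mu$$
linear systems of order $m$ in total.

In particular, given $\varepsilon>0$, take $\mu=25\mathcal Eh^2/(\varepsilon T)$, with $h$ small enough that $\mu\le1$. Then the gap is $O(h^2)$ at every $t_k$, and at most $(1+\varepsilon)K+2$ systems are solved.

Both algorithms use dense $n\times n$ spectral computations, so no storage advantage over [1] is claimed. The count in Theorem 3 is amortized, and its iterates have full rank.

## 3. A uniformly accurate model of the projection

No affine function approximates $x_+$ on $[-s,s]$ with error below $s/4$. A uniformly second-order model of $W\mapsto W_+$ must therefore be nonlinear. We show that the nonlinearity can be confined to the block of small eigenvalues. For linearization estimates at nonsingular matrices, see [10].

For real $a,c$, put
$$\varphi(a,c)=\frac{a_++c_+}{|a|+|c|}\in[0,1],\qquad\varphi(0,0)=1.$$
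Then $a_+-c_+=\varphi(a,c)(a-c)$. We also have
$$\max(|a'|,|c|)\,\big|\varphi(a,c)-\varphi(a',c)\big|\le|a-a'|. \tag{3}$$

To check (3), first let $c>0$, so that $\varphi(a,c)=c/(c+a_-)$. If $a'\le0$, the difference is at most $|a-a'|/(c+|a'|)$. If $a'>0$, the difference vanishes unless $a<0$. In that case it is at most $\min(1,|a|/c)$, while $|a-a'|=|a|+a'$. The case $c<0$ follows from $\varphi(-a,-c)=1-\varphi(a,c)$, and the case $c=0$ follows by letting $c\downarrow0$.

Fix $W$ and work in an orthonormal basis in which $W=\operatorname{diag}(\lambda)$. Let $\beta=\{i:|\lambda_i|<\tau\}$. Define $M:\mathbb S^n\to\mathbb S^n$ by
$$M(V)_{\beta\beta}=(V_{\beta\beta})_+,\qquad M(V)_{ij}=\varphi(\lambda_i,\lambda_j)V_{ij}\quad\text{for }(i,j)\notin\beta\times\beta .$$
Then $M(W)=W_+$. On orthogonal components, $M$ acts as a convex projection or as multiplication by a number in $[0,1]$. Hence
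$$\langle M(V)-M(V'),V-V'\rangle\ge\|M(V)-M(V')\|^2. \tag{4}$$

**Lemma 4.** For all $W,V\in\mathbb S^n$ and $\tau>0$,
$$\|V_+-M(V)\|\le\sqrt2\,\|V-W\|^2/\tau .$$

No spectral gap at $0$ or $\pm\tau$ is needed, and $V-W$ need not be small.

*Proof.* Write $V-W=H_0+H_1$, where $H_0$ is the $\beta\beta$ block. The matrix $B=W+H_0$ is block diagonal. Choose orthonormal eigenvectors $q_j$ of $B$, with eigenvalues $c_j$, keeping the old basis vector and $c_j=\lambda_j$ for $j\notin\beta$.

Put $h_{jk}=q_j^\top H_1q_k$. If $h_{jk}\ne0$, then $j$ or $k$ lies outside $\beta$, so $\max(|c_j|,|c_k|)\ge\tau$. Define $F$ by $q_j^\top Fq_k=\varphi(c_j,c_k)h_{jk}$.

Let $p_i$ be orthonormal eigenvectors of $V=B+H_1$, with eigenvalues $a_i$. For every scalar function $\psi$,
$$p_i^\top\big(\psi(V)-\psi(B)\big)q_j=\big(\psi(a_i)-\psi(c_j)\big)\,p_i^\top q_j. \tag{5}$$
Using this for $\psi(x)=x$ and $\psi(x)=x_+$ gives
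$$p_i^\top(V_+-B_+-F)q_k=\sum_j\big[\varphi(a_i,c_k)-\varphi(c_j,c_k)\big](p_i^\top q_j)\,h_{jk}.$$
By (3) and (5), the absolute value of this sum is at most $\tau^{-1}\sum_j|p_i^\top H_1q_j|\,|h_{jk}|$. Cauchy–Schwarz yields
$$\|V_+-B_+-F\|\le\|H_1\|^2/\tau .$$

Both diagonal blocks of $B_++F-M(V)$ vanish. For $k\notin\beta$, the $\beta$-part of its $k$-th column is
$$\big[\psi_k(B_{\beta\beta})-\psi_k(W_{\beta\beta})\big](H_1)_{\beta k},\qquad \psi_k=\varphi(\cdot,\lambda_k).$$
By (3), $\psi_k$ is $1/\tau$-Lipschitz. Identity (5) holds for any two symmetric matrices, so scalar Lipschitz constants carry over to the Frobenius norm. Therefore
$$\|B_++F-M(V)\|\le\|H_0\|\|H_1\|/\tau .$$
Finally, $\|H_1\|(\|H_0\|+\|H_1\|)\le\sqrt2\|V-W\|^2$. ∎

## 4. Algorithm A and the proof of Theorem 1

Let $u=(W,y)$ be the current iterate, $M$ its model, and $(\mathcal A,b,C)$ the data at the new time. Define
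$$\tilde G(V,z)=\big(C-\mathcal A^*z+V-M(V),\ \mathcal AM(V)-b\big),\qquad \pi(V,z)=\big(M(V)-W_+,\ z-y\big).$$

**Algorithm A.** Set $\eta=3s/\tau$. The next iterate is any $u^+$ satisfying
$$\tilde G(u^+)+\eta\,\pi(u^+)=\xi\quad\text{with}\quad\|\xi\|\le s^2/\tau. \tag{6}$$

The regularization is that of the proximal method of multipliers [11]. The tolerance $\xi$ permits inexact solves.

### Computing the step

Let $0<\eta\le1$ and $\xi=0$. Write $u^+=(V,z)$ and $\Xi(z)=\mathcal A^*z-C+\eta W_+$. The first component of (6) is
$$V-(1-\eta)M(V)=\Xi(z).$$
This can be solved block by block. Set $\theta_{ij}=0$ on $\beta\times\beta$, and elsewhere set
$$\theta_{ij}=\frac{\varphi(\lambda_i,\lambda_j)}{1-(1-\eta)\varphi(\lambda_i,\lambda_j)}\ge0 .$$
The unique solution $V$ satisfies
$$M(V)=\theta\circ\Xi(z)+S,\qquad \eta S=(\Xi(z)_{\beta\beta})_+, \tag{7}$$
where $\circ$ is the entrywise product and $S$ is supported on the $\beta\beta$ block.

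Define the positive definite $m\times m$ matrix $J$ and the vector $z_0$ by
$$Jw=\eta w+\mathcal A(\theta\circ\mathcal A^*w),\qquad Jz_0=b+\eta y-\mathcal A(\theta\circ\Xi(0)).$$
The second component of (6) becomes $z=z_0-J^{-1}\mathcal AS$. With this $z$, the second equation of (7) is the optimality condition of
$$\min_{S\in\mathbb S^{|\beta|}_+}\ \frac\eta2\|S\|^2+\frac12\langle\mathcal AS,J^{-1}\mathcal AS\rangle-\langle\Xi(z_0)_{\beta\beta},S\rangle, \tag{8}$$
because the gradient of this objective is $\eta S-\Xi(z)_{\beta\beta}$. So the exact step exists and is unique. If $\beta=\{i\}$ and $a=\mathcal A(e_ie_i^\top)$, then
$$S=\frac{\max(0,\ \Xi(z_0)_{ii})}{\eta+a^\top J^{-1}a}.$$

The weight $\theta_{ij}$ vanishes unless $\lambda_i>0$ or $\lambda_j>0$. As in the Burer–Monteiro method, $J$ is therefore built from products of the constraint matrices with a thin factor of $W_+$. Apart from (8), a step costs $O(n^3+mn^2p+m^2np+m^3)$ operations, where $p=1+|\beta|+\operatorname{rank}W_+$.

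### Analysis

The next lemma needs no regularity of the SDP.

**Lemma 5.** Let $G(u^*)=0$ and $e=\|u-u^*\|\le s\le\tau/3$. Suppose $u^+$ satisfies (6) for some $\eta$ with
$$0<\eta\le3s/\tau,\qquad 2e^2/\tau+\|\xi\|\le\eta s .$$
(The choice $\eta=3s/\tau$ always qualifies.) Then
$$\|u^+-u\|\le5s,\qquad \|G(u^+)\|\le40s^2/\tau .$$

*Proof.* Lemma 4 gives
$$\|G(V,z)-\tilde G(V,z)\|\le2\|V-W\|^2/\tau. \tag{9}$$
Put $v=\pi(u^+)$, $v^*=\pi(u^*)$ and $g=(\xi-\tilde G(u^*))/\eta$. Then $\|v^*\|\le s$ by (4), and $\|g\|\le s$ by (9).

In $\langle\tilde G(u^+)-\tilde G(u^*),v-v^*\rangle$ the terms containing $\mathcal A$ cancel, and the rest is nonnegative by (4). By (6), this says $\langle g-v,v-v^*\rangle\ge0$. So $v$ lies in the ball with diameter $[g,v^*]$, and
$$\|v\|\le\tfrac12\big(\|g+v^*\|+\|g-v^*\|\big)\le\big(\|g\|^2+\|v^*\|^2\big)^{1/2}\le\sqrt2\,s .$$

Write $u^+=(V,z)$, and use subscripts 1 and 2 for components. The first component of (6) reads
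$$V-W=(1-\eta)v_1+\mathcal A^*v_2-G(u)_1+\xi_1 .$$
Since $G(u^*)=0$, we have $\|G(u)_1\|\le\sqrt2s$. Hence $\|V-W\|\le2s+\sqrt2s+s/3\le4s$, and $\|u^+-u\|\le\sqrt{18}\,s\le5s$. Finally, (6) and (9) give
$$\|G(u^+)\|\le(1+3\sqrt2+32)\,s^2/\tau\le40s^2/\tau.\qquad∎$$

**Proof of Theorem 1.** Since $\delta\le s$ and $\kappa\ge1$, the hypotheses imply $s\le\tau/40$. Suppose $\operatorname{dist}(u_{k-1},\Sigma_{t_{k-1}})\le\delta$. By (H1), $\operatorname{dist}(u_{k-1},\Sigma_{t_k})\le s$. Lemma 5 gives
$$\operatorname{dist}(u_k,\Sigma_{t_k})\le6s\le\rho,\qquad \|G_{t_k}(u_k)\|\le40s^2/\tau .$$
Now (H2) completes the induction.

Each iterate is within $\delta<\tau$ of a solution. By Weyl's inequality, it has at most $d$ eigenvalues in $(-\tau,\tau)$ and at most $r+d$ positive eigenvalues. ∎

**Remark.** Knowledge of $L$ and $\delta$ can be avoided by taking $\xi=0$ and $\eta=3\|G(u)\|/\tau$, and skipping the step if $G(u)=0$. Let $e=\operatorname{dist}(u,\Sigma)$ satisfy $2\kappa e\le\min(\tau/3,\rho/6)$. Then $e/\kappa\le\|G(u)\|\le2e$, so Lemma 5 applies with $s=2\kappa e$. It gives $\operatorname{dist}(u^+,\Sigma)\le160\kappa^3e^2/\tau$, again uniformly in $t$.

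## 5. Proof of Theorem 2, and an example

We use a standard compactness fact.

**Lemma 6.** Under (A1) and (A2) there is $R$ such that $\|(X,y)\|\le R$ for every $t$ and every feasible primal-dual pair at time $t$ with gap at most $n$.

*Proof.* Otherwise, normalizing an unbounded sequence and passing to a limit gives a time $t$ and $(\bar X,\bar y)\ne0$ with
$$\bar X\succeq0,\quad \mathcal A_t\bar X=0,\quad \bar Z=-\mathcal A_t^*\bar y\succeq0,\quad\langle C_t,\bar X\rangle=b_t^\top\bar y .$$
For a strictly feasible pair $(X^\circ,Z^\circ)$ at time $t$, this yields $\langle Z^\circ,\bar X\rangle+\langle X^\circ,\bar Z\rangle=0$. Hence $\bar X=\bar Z=0$. Then $\bar y=0$ by (A2), a contradiction. ∎

### Part (a)

The unique solution $u_t=(W_t,y_t)$ has a closed and bounded graph, so it is continuous in $t$. The quadratic forms in (2) are positive definite by (1) and continuous in $t$. Hence $\nu$ exists.

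Fix $t$, with solution $(X,y,Z)$. Let $u'$ be within distance $\Lambda$ of $u_t$, and let it encode $(X',y',Z')$. Then $\|X'\|_2,\|Z'\|_2\le2\Lambda$. Write $\Delta X=X'-X$, and similarly for the other variables. Put
$$G_t(u')=(R_d,R_p)=(-\mathcal A^*\Delta y-\Delta Z,\ \mathcal A\Delta X),\qquad\gamma=\|G_t(u')\|,\qquad v=(\Delta X,\Delta y).$$
Since $XZ=X'Z'=0$,
$$\langle X',Z\rangle+\langle X,Z'\rangle=-\langle\Delta X,\Delta Z\rangle=\langle\Delta X,R_d\rangle+\langle\Delta y,R_p\rangle\le\gamma\|v\|.$$
Both terms on the left are nonnegative. Moreover,
$$\|Z^{1/2}\Delta X\|^2=\langle X'^2,Z\rangle\le2\Lambda\langle X',Z\rangle,\qquad\|X^{1/2}\Delta Z\|^2\le2\Lambda\langle X,Z'\rangle .$$

Apply (2) to $\Delta X$ and to $\Delta y$, using $\mathcal A^*\Delta y=-\Delta Z-R_d$. This gives
$$\nu\|\Delta X\|^2\le\|R_p\|^2+\langle X',Z\rangle,\qquad\nu\|\Delta y\|^2\le\|R_d\|^2+2\langle X,Z'\rangle .$$
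Adding, we get $\nu\|v\|^2\le\gamma^2+2\gamma\|v\|$, so $\|v\|\le(1+\sqrt2)\gamma/\nu$. Since $u'-u_t=(\Delta X+\mathcal A^*\Delta y+R_d,\ \Delta y)$,
$$\|u'-u_t\|\le\sqrt3\|v\|+\gamma\le6\gamma/\nu .$$
This is (H2).

The argument used only $\|X'\|_2,\|Z'\|_2\le2\Lambda$, so it applies to $u'=u_{t'}$. There $\gamma\le\ell|t-t'|$, which gives (H1).

Let $d$ be the largest defect, that is, $d=\max_t\dim\ker W_t$. If $d<n$, the $(d+1)$-st smallest absolute eigenvalue of $W_t$ is positive and continuous, and we take $2\tau$ to be its minimum over $[0,T]$. If $d=n$, any $\tau$ works. ∎

### Part (b)

Genericity for a single SDP is due to [2]. For paths we need the bad data to have codimension at least two.

Conditions (A1) and (A2) together are open, so they survive small perturbations. The data space has dimension $q=mN+N+m$. Let $\mathcal B$ be a semialgebraic subset of dimension at most $q-2$. The perturbations that make the path meet $\mathcal B$ form a Lipschitz image of $[0,T]\times\mathcal B$, which is a null set. It therefore suffices to cover the bad data by finitely many semialgebraic families with at most $q-2$ parameters.

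Write $\bar k=k(k+1)/2$. The symmetric matrices $P$ of corank $k$ form a set of dimension $N-\bar k$. For each of them, $\mathcal V_P=\{E\in\mathbb S^n:EP=0\}$ has dimension $\bar k$.

*Defect at least two.* The data are determined by $(\mathcal A,W,y)$ with $\operatorname{corank}W\ge2$. This gives at most $q-3$ parameters.

*The second implication in (1) fails.* Let $k=\operatorname{corank}Z$. By hypothesis $\bar k\ne m+1$.

- If $\bar k\ge m+2$, the data are determined by $(\mathcal A,b,y,Z)$. This gives $mN+2m+N-\bar k\le q-2$ parameters.
- If $\bar k\le m$, choose in turn $Z$, $y$, a unit $E\in\mathcal V_Z$, an operator with $\mathcal AE=0$, and the component of $X\in\mathcal V_Z$ orthogonal to $E$. These determine $b$ and $C$. The count is
$$(N-\bar k)+m+(\bar k-1)+(mN-m)+(\bar k-1)\le q-2 .$$

*The first implication in (1) fails.* Let $k=\operatorname{corank}X$. By hypothesis $\bar k\ne N-m+1$.

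- If $\bar k\ge N-m+2$, the data are determined by $(\mathcal A,C,X)$. This gives $mN+2N-\bar k\le q-2$ parameters.
- If $\bar k\le N-m$, choose in turn $X$, a unit $w$, an operator with $\mathcal A^*w\in\mathcal V_X$, and $C\in\mathcal V_X+\operatorname{range}\mathcal A^*$. The count is at most
$$(N-\bar k)+(m-1)+(mN-N+\bar k)+(\bar k+m-1)\le q-2.\qquad∎$$

### A Max-Cut example

Take $n=3$, the constraints $X_{ii}=1$, and
$$C_t=\begin{pmatrix}0&1&1\\1&0&t\\1&t&0\end{pmatrix},\qquad t\in[0,1].$$
Put $a=\max(t,\tfrac12)$, $c=-1/(2a)$, $z=(1/a,1,1)^\top$ and $v=(0,1,-1)^\top$. Let $X_t$ be the Gram matrix of the three unit vectors $(1,0)$ and $(c,\pm\sqrt{1-c^2})$, and let
$$Z_t=a\,zz^\top+(a-t)\,vv^\top .$$
Then $C_t-Z_t$ is diagonal and $X_tZ_t=0$, so this pair is optimal.

Conditions (A1) and (A2) are clear. The first implication in (1) holds because $X_t$ has unit diagonal. For the second, let $E$ have zero diagonal and $Ez=0$. Any two of the three numbers $z_iE_{ij}z_j$, $i<j$, sum to zero, so $E=0$. The defect is 1 at $t=\tfrac12$ and 0 elsewhere. Algorithm A therefore has error $O(h^2)$ on $[0,1]$, with a scalar subproblem.

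However, $X_0$ has rank one and $X_1$ has eigenvalues $\tfrac32,\tfrac32,0$. The algorithm of [1] never exceeds its initial rank, so its error at $t=1$ is at least $\tfrac32$ for every $h$. Since $W_0$ and $W_1$ are nonsingular and the solutions vary continuously with the data, the rank change persists under small perturbations.

## 6. Algorithm B and the proof of Theorem 3

Under (A1) and (A2), for each $t$ and $\mu>0$ there is a unique *central point* $(X^\mu_t,y^\mu_t,Z^\mu_t)$. It is the strictly feasible triple with $X_t^\mu Z_t^\mu=\mu I$. For $\mu\le1$, Lemma 6 bounds $x^\mu(t)=(X^\mu_t,y^\mu_t)$ by $R$. Uniqueness then implies continuity in $t$.

We use the Newton direction of Permenter's geodesic interior-point method [12], and the divergence from his analysis:
$$\Phi(P,P')=\operatorname{tr}(P^{-1}P')+\operatorname{tr}(P'^{-1}P)-2n\ge0\qquad(P,P'\succ0).$$
It is invariant under simultaneous congruence. Lemma 7 is a variant of his centering analysis. The new ingredients are the bound on the total divergence along the path (Lemma 9) and the resulting amortization.

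**Algorithm B.** Maintain an invertible $Y\in\mathbb R^{n\times n}$, initially arbitrary. At each time $t_k$, repeat the following.

1. Solve for $D\in\mathbb S^n$ and $y\in\mathbb R^m$:
$$\mathcal A\big(Y(I+D)Y^\top\big)=b,\qquad Y^\top(C-\mathcal A^*y)Y=\mu(I-D).$$
Set $X=Y(I+D)Y^\top$ and $\sigma=\|D\|$.
2. With $\alpha=1/\max(1,\sigma^2)$ and $\Omega=\alpha D+(I+\alpha^2D^2)^{1/2}$, replace $Y$ by $Y\Omega^{1/2}$.
3. If $\sigma\le\frac12$, output $(X,y)$ and pass to the next time.

Eliminating $D$ in step 1 leaves an $m\times m$ system, which is positive definite by (A2). When $\sigma\le\frac12$ we have $I\pm D\succ0$. The output is then strictly feasible, with gap $\mu\langle I+D,I-D\rangle\le n\mu$.

**Lemma 7.** Let $f$ and $f^+$ be the values of $\Phi(YY^\top,X_t^\mu)$ before and after step 2. If $\sigma>\frac12$, then $f^+\le f-\frac1{12}$. If $\sigma\le\frac12$, then $f^+\le f/8\le\frac1{16}$.

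*Proof.* Let $U=Y^{-1}X^\mu_tY^{-\top}$ and $\Gamma=U+U^{-1}-2I\succeq0$, so that $f=\operatorname{tr}\Gamma$. Orthogonality of $\ker\mathcal A$ and $\operatorname{range}\mathcal A^*$ gives $\langle I+D-U,\ I-D-U^{-1}\rangle=0$, that is,
$$\langle D,U-U^{-1}\rangle=f+\sigma^2 .$$
Since $(U-U^{-1})^2=\Gamma^2+4\Gamma$, Cauchy–Schwarz gives $(f+\sigma^2)^2\le\sigma^2(f^2+4f)$. Equivalently,
$$|f-\sigma^2|\le\sigma f. \tag{10}$$

We have $\Omega^{-1}=(I+\alpha^2D^2)^{1/2}-\alpha D$ and $(I+\alpha^2D^2)^{1/2}\preceq I+\alpha^2D^2/2$. Therefore
$$\begin{aligned}f^+&=\big\langle(I+\alpha^2D^2)^{1/2},\,\Gamma+2I\big\rangle-\alpha(f+\sigma^2)-2n\\&\le f+\tfrac12\alpha^2\sigma^2(f+2)-\alpha(f+\sigma^2).\end{aligned}$$

- If $\sigma>1$, then $f\ge\frac12$ by (10). Hence $f^+\le f-1+(2-f)/(2\sigma^2)\le f-\frac14$.
- If $\frac12<\sigma\le1$, then $f\ge\frac16$ by (10). Hence $f^+\le\sigma^2f/2\le f-\frac1{12}$.
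- If $\sigma\le\frac12$, then $f\le\frac12$ by (10), and $f^+\le\sigma^2f/2\le f/8$. ∎

In particular, the loop terminates at every time.

**Lemma 8.** If $\Phi(P,P')=a$ and $\Phi(P',P'')=c$, then $\Phi(P,P'')\le2a+2c+ac$.

*Proof.* By congruence, assume $P'=I$. Then
$$\Phi(P,P'')-a-c=\langle P-I,(P'')^{-1}-I\rangle+\langle P^{-1}-I,P''-I\rangle .$$
With $\Gamma=P+P^{-1}-2I$, we have $(P-I)^2+(P^{-1}-I)^2=\Gamma^2+2\Gamma$, whose trace is at most $a^2+2a$. The same holds for $P''$ with $c$ in place of $a$. By Cauchy–Schwarz and the arithmetic–geometric mean inequality, the right side is at most
$$\sqrt{a(c+2)\cdot c(a+2)}\le a+c+ac.\qquad∎$$

Put $\phi_k=\Phi(X^\mu_{t_{k-1}},X^\mu_{t_k})$. The proof below shows at once that each $\phi_k$ is $O(h/\mu)$. Used step by step, that bound would call for $\mu\gtrsim h$. In fact the whole sum obeys a bound of the same order.

**Lemma 9.** Under the hypotheses of Theorem 3, $\sum_{k=1}^K\phi_k\le\mathcal Eh/\mu$, with $\mathcal E$ independent of $K$ and of $\mu\in(0,1]$.

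*Proof.* Write $(X_k,y_k,Z_k)$ for the central point at $t_k$, and put $x_k=(X_k,y_k)$. Let $\Delta_k$ denote the increment from $t_{k-1}$ to $t_k$. Since $Z_k=\mu X_k^{-1}$, we have $\mu\phi_k=-\langle\Delta_kX,\Delta_kZ\rangle$. Subtracting the feasibility equations at the two times gives
$$\mu\phi_k=\big\langle\Delta_kb-(\Delta_k\mathcal A)X_{k-1},\,\Delta_ky\big\rangle-\big\langle\Delta_kC-(\Delta_k\mathcal A)^*y_{k-1},\,\Delta_kX\big\rangle. \tag{11}$$

*Case 1.* With $p_t=(-C_t,b_t)$, identity (11) reads $\mu\phi_k=\langle\Delta_kp,\Delta_kx\rangle$. Summation by parts gives
$$\mu\sum_k\phi_k=\langle\Delta_Kp,x_K\rangle-\langle\Delta_1p,x_0\rangle-\sum_{k=1}^{K-1}\langle\Delta_{k+1}p-\Delta_kp,\ x_k\rangle .$$
Moreover,
$$\sum_{k=1}^{K-1}\|\Delta_{k+1}p-\Delta_kp\|\le\int_0^h\sum_{k=1}^{K-1}\|\dot p(t_k+\zeta)-\dot p(t_{k-1}+\zeta)\|\,d\zeta\le h\operatorname{Var}(\dot p).$$
So any $\mathcal E\ge R\,\big(2\sup\|\dot p\|+\operatorname{Var}(\dot p)\big)$ works.

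*Case 2.* The data are Lipschitz and $\|x_k\|\le R$. So (11) gives $\mu\phi_k\le\ell'h\|\Delta_kx\|$, with $\ell'$ independent of $K$ and $\mu$. It remains to bound $\sum_k\|\Delta_kx\|$ uniformly.

We use uniform finiteness in the o-minimal structure $\mathbb R_{\rm an}$: the fibers of a definable family have a uniformly bounded number of connected components [13]. The central point is defined by polynomial equations and inequalities in the unknowns and the restricted analytic data. Hence, for each coordinate $i$, the level sets
$$\{t\in[0,T]:x^\mu_i(t)=c\}$$
have at most $N_0$ components, with $N_0$ independent of $\mu$ and $c$.

Suppose $c$ is not a value of $x_i^\mu$ at a grid point. By continuity, each grid interval whose endpoint values lie on opposite sides of $c$ contains a separate component of the level set. So there are at most $N_0$ such intervals. Integrating over $c\in[-R,R]$ gives $\sum_k|\Delta_kx_i|\le2RN_0$. Thus $\mathcal E=2\ell'RN_0(N+m)$ works. ∎

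**Proof of Theorem 3.** Suppose $1+j_k$ systems are solved at time $t_k$. Let $a_k$ be the value of $\Phi(YY^\top,X^\mu_{t_k})$ on leaving that time. Lemma 7 gives $a_k\le\frac1{16}$ for all $k\ge0$.

Let $f_k$ be the divergence on entering time $t_k$, for $k\ge1$. Lemmas 7 and 8 give
$$\frac{j_k}{12}+8a_k\le f_k\le2a_{k-1}+\frac{33}{16}\phi_k .$$
Summing over $k$ and using Lemma 9,
$$\sum_{k=1}^Kj_k\le24a_0+25\sum_{k=1}^K\phi_k\le2+25\,\mathcal Eh/\mu.\qquad∎$$

**The scale $\mu\asymp h^2$ is sharp for Algorithm B.** Take $n=2$, the constraint $\operatorname{tr}X=1$, and let $C_t$ be the projector onto $(\cos t,\sin t)$. The central points are rotations of one matrix, whose condition number satisfies $\chi\ge1/(2\mu)$. Direct computation gives
$$\phi_k=2(\chi+\chi^{-1}-2)\sin^2h ,$$
which tends to infinity if $h\to0$ and $\mu/h^2\to0$. One update moves $YY^\top$ by divergence $\Phi(I,\Omega)\le\alpha^2\sigma^2\le1$. Since $a_{k-1},a_k\le\frac1{16}$, Lemma 8 forces the number of systems solved at each time to tend to infinity.
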